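\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Code}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bin}{Bin}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Polynomial Bounds on Same-Set Hitting\\ via Typewriter Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word $X$ is drawn from a product distribution. Each of its letters then takes one independent step of a Markov chain which preserves that distribution and has positive holding probability at every state. We prove that $X$ and the resulting word $Y$ both fall in any given set of measure $\mu$ with probability at least $\mu^C$, where $C$ does not depend on the block length. This answers a question of H\k{a}z{\l}a, Holenstein and Mossel, whose bound for non-reversible chains was triply exponentially small. For a fixed holding probability our exponent is linear in the alphabet size, and this order is optimal: for the typewriter channel with $q$ inputs and cross-over probability at most $1/2$, the best exponent lies between $q/28-1$ and $1+4.52\,q$. The proof adapts a construction of Dalai and Polyanskiy, who multiplied a test function for zero-error codes by a function of the distance. Over a finite field, such a product shows that a code for the typewriter channel which misses a single distance has exponentially small density. A random embedding makes this statement dimension-free, and every other chain is then reduced to a typewriter channel.
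\end{abstract}

\section{Introduction}

Let $\Omega$ be a finite alphabet and let $P$ be a distribution on $\Omega\times\Omega$ whose two marginals are equal to the same distribution $\pi$. We assume that $\pi(x)>0$ for all $x$. Draw $n$ independent pairs $(X_i,Y_i)$ from $P$, and set $X=(X_1,\ldots,X_n)$ and $Y=(Y_1,\ldots,Y_n)$. The basic example is the typewriter channel with uniform input. Here $\Omega=\Z_q$ with $q\geq 2$, and
\begin{equation}\label{eq:typewriter}
P_{q,\epsilon}(x,y)=\begin{cases}(1-\epsilon)/q & y=x\\ \epsilon/q & y=x+1 \bmod q\\ 0&\text{otherwise.}\end{cases}
\end{equation}

We are interested in how small the probability that $X$ and $Y$ lie in the \emph{same} set can be, given the measure of that set. For $F:\Omega^n\to[0,1]$ write
\[
\mu(F)=\EE\,F(X),\qquad \Phi(F)=\EE\,[F(X)F(Y)],
\]
and identify a set with its indicator function. Define the \emph{hitting exponent}
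\begin{equation}\label{eq:kappa}
\kappa(P)=\inf\left\{C\geq 1:\ \Phi(F)\geq\mu(F)^C\text{ for all } n \text{ and all } F:\Omega^n\to[0,1]\right\}.
\end{equation}
When $\kappa(P)$ is finite, the infimum is attained and $P$ is called \emph{polynomially same-set hitting} \cite{hhm}. All logarithms in this paper are natural.

There is one obvious obstruction. If $P(x,x)=0$ for some $x$, the set $\{x\}$ with $n=1$ shows that $\kappa(P)=\infty$. H\k{a}z{\l}a, Holenstein and Mossel \cite{hhm} proved that otherwise $\Phi(F)$ is bounded below by a positive function of $\mu(F)$ alone, and they asked whether this function can be taken to be a power. We prove that it can. Thus $\kappa(P)$ is finite if and only if $P(x,x)>0$ for every $x$.

The paper is organized as follows. Section \ref{sec:classical} reviews the known bounds and shows what they give for the typewriter channel. Section \ref{sec:lower} presents sets which force $\kappa(P_{q,\epsilon})$ to grow linearly with $q$.

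Section \ref{sec:upper} contains the upper bounds. In Section \ref{sec:distance} we bound the size of codes which miss one distance. The test function is a product of the kind introduced by Dalai and Polyanskiy \cite{dp} in their work on the reliability function of typewriter channels. One factor comes from zero-error coding and disposes of all pairs at infinite distance, and the other factor depends only on the distance. In Section \ref{sec:embedding} we deduce that $\kappa(P_{q,\epsilon})=O(q)$ for fixed $\epsilon$. Section \ref{sec:reduction} proves the result for all $P$, and Section \ref{sec:trees} extends it to Markov chains with more than two steps.

\section{Classical bounds and the H\k{a}z{\l}a--Holenstein--Mossel problem}\label{sec:classical}

\subsection{Background on hitting bounds}

If all entries of $P$ are positive, reverse hypercontractivity gives a bound even for two different sets:
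\begin{equation}\label{eq:twoset}
\PP[X\in A,\ Y\in B]\geq\min\{\mu(A),\mu(B)\}^{C}.
\end{equation}
This goes back to Borell \cite{borell} and to Mossel et al.\ \cite{morss} for the binary cube. The general case is due to Mossel, Oleszkiewicz and Sen \cite{mos}. As soon as $P$ has a zero entry, \eqref{eq:twoset} fails already for $n=1$.

For a single set, symmetry can take the place of positivity. Suppose that $P$ is symmetric and $P(x,x)\geq\pi(x)/2$ for all $x$. Then the transition operator and its tensor powers are positive semidefinite, so $\Phi(F)\geq\mu(F)^2$. More generally, it is shown in \cite{hhm} that $\kappa(P)<\infty$ for every symmetric $P$ with positive diagonal.

Without symmetry, the argument of \cite{hhm} combines a density increment with the invariance principle. For $\mu=\mu(F)$ bounded away from $1$, it gives a bound of the form
\begin{equation}\label{eq:triple}
\Phi(F)\geq 1/\exp\left(\exp\left(\exp\left(\mu^{-D}\right)\right)\right),
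\end{equation}
where $D$ depends on $P$.

\begin{remark}[The H\k{a}z{\l}a--Holenstein--Mossel problem]
The authors of \cite{hhm} expected every two-step distribution with equal marginals and positive diagonal to be polynomially same-set hitting, and left this as an open problem. We are not aware of an earlier polynomial bound even for $P_{3,1/2}$, where $Y-X$ is uniform on $\{0,1\}^n\subset\Z_3^n$. Theorem \ref{th:general} below settles the problem in full.
\end{remark}

\subsection{The rank bound for the typewriter channel}

For $q\geq3$ the distribution \eqref{eq:typewriter} has zero entries and is not symmetric, so neither of the polynomial bounds above applies. Zero-error coding does give some information. Define the directed distance on $\Z_q^m$ by
\[
d(x,y)=\begin{cases}|\{i: y_i\neq x_i\}| & \text{if } y-x\in\{0,1\}^m\\ \infty&\text{otherwise.}\end{cases}
\]
The channel can turn $x$ into $y$ only if $d(x,y)<\infty$.

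Let $\F$ be a field containing a primitive $q$-th root of unity $\omega$. In particular $q\neq0$ in $\F$. For $f:\Z_q^m\to\F$ put
\[
\hat f(\xi)=\sum_{z\in\Z_q^m}f(z)\,\omega^{\langle\xi,z\rangle},\qquad \langle\xi,z\rangle=\sum_i\xi_iz_i .
\]
By Fourier inversion,
\[
f(y-x)=q^{-m}\sum_\xi\hat f(\xi)\,\omega^{\langle\xi,x\rangle}\,\omega^{-\langle\xi,y\rangle},
\]
so the matrix with entries $f(y-x)$ has rank at most $|\supp\hat f|$.

Assume that $f(0)=1$. Given a code $\Code\subseteq\Z_q^m$, let $N_f(\Code)$ be the number of ordered pairs of distinct codewords $x,y$ with $f(y-x)\neq0$. Delete one codeword from each such pair. On the remaining codewords the matrix is the identity, and hence
\begin{equation}\label{eq:rank}
|\Code|-N_f(\Code)\leq|\supp\hat f| .
\end{equation}
This is the rank method of Haemers \cite{haemers}, with a deletion step added.

Now take the assignment
\begin{equation}\label{eq:g}
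g(z)=\prod_{i=1}^m g_1(z_i),\qquad g_1=1_{\{0\}}-1_{\{1\}} .
\end{equation}
We have $g(y-x)=0$ exactly when $d(x,y)=\infty$, and $\widehat{g_1}(\xi)=1-\omega^\xi$ vanishes at $\xi=0$. By \eqref{eq:rank}, a code with more than $(q-1)^m$ words contains two distinct words at finite distance. This is the classical bound on Sperner capacity, due to Calderbank et al.\ \cite{cfgls} and Blokhuis \cite{blokhuis} for $q=3$, and to Alon \cite{alon} in general.

\begin{remark}
This bound does not say at which distance the two words lie. For our problem the distance matters, because $d(X,Y)/n$ concentrates at $\epsilon$ and pairs at other relative distances contribute almost nothing to $\Phi$. We therefore need a pair at a prescribed distance.
\end{remark}

\section{New lower bound on $\kappa(P)$}\label{sec:lower}

We first show that no exponent can work for all alphabets. The sets used are unions of cosets of a single parity-check code.

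\begin{theorem}\label{th:lower}
For $q\geq2$ and $0<\epsilon\leq1/2$ we have $\kappa(P_{q,\epsilon})\geq q/28-1$.
\end{theorem}

\begin{IEEEproof}
Let $n=\lfloor q/(2\epsilon)\rfloor$. Let $A$ be the set of $x\in\Z_q^n$ for which $\sum_ix_i$ is congruent modulo $q$ to an integer in $[0,q/4)$. Then $\mu(A)\geq1/4$.

The variable $S=d(X,Y)$ is binomial, with mean $n\epsilon\in(q/2-1/2,\,q/2]$. If $X,Y\in A$, then $S$ is congruent to an integer of absolute value less than $q/4$, so $S\notin[q/4,3q/4]$. Using $\EE\, t^S\leq e^{n\epsilon(t-1)}$ with $t=3/2$ and $t=1/2$, we get
\begin{align*}
\PP[S>3q/4]&\leq(3/2)^{-3q/4}\,e^{q/4}\leq e^{-q/20},\\
\PP[S<q/4]&\leq2^{q/4}\,e^{-q/4+1/4}\leq e^{1/4}e^{-q/20}.
\end{align*}
Hence $\Phi(A)\leq3e^{-q/20}$. Any exponent $C$ admissible in \eqref{eq:kappa} satisfies $4^{-C}\leq\Phi(A)$. Therefore $C\geq(q/20-\log3)/\log4\geq q/28-1$.
\end{IEEEproof}

\begin{remark}
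A symmetric chain with holding probability at least $1/2$ has exponent at most $2$ on any alphabet. The growth in Theorem \ref{th:lower} is thus caused entirely by the lack of reversibility.
\end{remark}

\section{New upper (converse) bounds on $\kappa(P)$}\label{sec:upper}

\subsection{Bound via a single missing distance}\label{sec:distance}

Dalai and Polyanskiy \cite[Sec.~IV-B]{dp} bound the minimum distance of codes for the typewriter channel with a test function $f=gh$. Their $g$ is the assignment of Lov\'asz \cite{lovasz}, which vanishes at infinite distance and whose Fourier transform has zeros. Their $h$ is built on those zeros from the polynomial of McEliece, Rodemich, Rumsey and Welch \cite{mrrw}. In \cite[Sec.~IV-C]{dp} they use the same product to count pairs of codewords.

We keep this structure and change both factors. For $q\geq 3$, a positive definite function supported on $\{0,1\}\subset\Z_q$ must vanish at $1$, so we take $g$ from \eqref{eq:g} and work with ranks. We choose $h$ modulo a prime, following Frankl and Wilson \cite{fw}, which allows it to vanish at all positive distances but one.

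Let $N_w(\Code)$ be the number of ordered pairs of codewords $x,y$ with $d(x,y)=w$.

\begin{theorem}\label{th:distance}
Let $q\geq2$, let $p$ be a prime not dividing $q$, and let $w=qp$ and $w\leq m<2w$. Every code $\Code\subseteq\Z_q^m$ satisfies
\begin{equation}\label{eq:distance}
N_w(\Code)\geq|\Code|-\beta q^m,\qquad\text{where}\quad \beta=q\,\PP\left[\Bin(m,1/q)<p\right].
\end{equation}
\end{theorem}

\begin{IEEEproof}
Since $p$ does not divide $q$, there is a field $\F$ of characteristic $p$ with a primitive $q$-th root of unity $\omega$. Let $|z|$ be the number of nonzero entries of $z$, and define
\[
f(z)=g(z)h(z),\qquad h(z)=\begin{cases}1&\text{if $w$ divides $|z|$}\\0&\text{otherwise.}\end{cases}
\]
We have $f(0)=1$. Since $m<2w$, for distinct $x,y$ we have $f(y-x)\neq0$ exactly when $d(x,y)=w$. So $N_f(\Code)=N_w(\Code)$, and by \eqref{eq:rank} it is enough to prove that $|\supp\hat f|\leq\beta q^m$.

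For $\xi\in\Z_q^m$ consider the polynomial in $\F[t]$
\[
G_\xi(t)=\sum_{z}g(z)\,t^{|z|}\,\omega^{\langle\xi,z\rangle}=\prod_{i=1}^m\left(1-t\omega^{\xi_i}\right).
\]
Multiplication by $h$ retains the terms of degrees $0$ and $w$. Hence $\hat f(\xi)$ is the sum of the coefficients of $t^0$ and $t^w$ in $G_\xi$.

Suppose that every element of $\Z_q$ occurs at least $p$ times among the entries of $\xi$. Collect $p$ factors for each element. In characteristic $p$,
\[
\prod_{a\in\Z_q}(1-t\omega^a)^p=(1-t^q)^p=1-t^w .
\]
Therefore
\[
G_\xi(t)=(1-t^w)R(t),\qquad R(0)=1,\qquad\deg R=m-w<w .
\]
The coefficients of $t^0$ and $t^w$ are $1$ and $-1$, and so $\hat f(\xi)=0$.

It follows that, for every $\xi$ in the support of $\hat f$, some element of $\Z_q$ occurs fewer than $p$ times. By the union bound there are at most $\beta q^m$ such vectors.
\end{IEEEproof}

\begin{remark}
In $\F$ we can write
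\[
h(z)=\left(1-|z|^{p-1}\right)\cdot\frac1q\sum_{a\in\Z_q}\omega^{a|z|}.
\]
Multiplying $g$ by $\omega^{a|z|}$ moves the zero of $\widehat{g_1}$ to the frequency $-a$. So $f$ is an average of $q$ products, each made of a zero-error assignment and the Frankl--Wilson polynomial. For $q=2$ no pair is at infinite distance, and Theorem \ref{th:distance} is a missing-distance bound of the type proved in \cite{fw,frankl}.
\end{remark}

\subsection{Bound via a random embedding}\label{sec:embedding}

Theorem \ref{th:distance} is useful at lengths $m$ of order $q\log(1/\mu)$, whereas $n$ may be arbitrarily large. To connect the two lengths we map $\Z_q^m$ at random into $\Z_q^n$. Averaging over small substructures goes back to Varnavides \cite{varnavides}. Fox and Lov\'asz \cite{fl} used it to turn the exponential bound for cap sets into a polynomial removal lemma, and their argument is the model for this step.

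For $0<\tau<1$ let
\[
H(\tau)=-\tau\log\tau-(1-\tau)\log(1-\tau),\qquad\gamma(\tau)=1-\tau+\tau\log\tau .
\]
Since $\gamma(1)=\gamma'(1)=0$ and $\gamma''(\tau)=1/\tau\geq1$, we have $\gamma(\tau)\geq(1-\tau)^2/2$.

\begin{theorem}\label{th:typewriter}
Let $q\geq2$, $0<\epsilon<1$ and $\max\{\epsilon,1/2\}\leq\tau<1$. Then
\begin{equation}\label{eq:upper}
\kappa(P_{q,\epsilon})\leq1+q\,\frac{H(\tau)}{\gamma(\tau)} .
\end{equation}
In particular, $\kappa(P_{q,\epsilon})\leq1+4.52\,q$ for $\epsilon\leq1/2$.
\end{theorem}

Together with Theorem \ref{th:lower}, this determines $\kappa(P_{q,\epsilon})$ up to an absolute constant factor for all $q$ and all $0<\epsilon\leq1/2$.

\begin{IEEEproof}[Proof of Theorem \ref{th:typewriter}]
By continuity of the right-hand side of \eqref{eq:upper}, we may assume that $\tau>1/2$. Let $p>q$ be a prime, and set $w=qp$ and $m=\lfloor w/\tau\rfloor$. Then $w\leq m<2w$ and $\epsilon m/w\leq1$. Let $\beta$ be as in \eqref{eq:distance}. We first prove that, for all $n$ and all $F:\Z_q^n\to[0,1]$,
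\begin{equation}\label{eq:oneshot}
\binom mw\,\Phi(F)\geq\mu(F)-\beta .
\end{equation}

For each $i\in\{1,\ldots,n\}$ choose a uniform shift $S_i\in\Z_q$ and a label $J_i\in\{0,1,\ldots,m\}$, all independently. The label takes each of the values $1,\ldots,m$ with probability $\epsilon/w$, and the value $0$ with the remaining probability. Define $\phi:\Z_q^m\to\Z_q^n$ by
\[
\phi(u)_i=S_i+u_{J_i},\qquad\text{with the convention } u_0=0 .
\]
Fix $u\in\Z_q^m$ and $b\in\{0,1\}^m$ of weight $w$. Given the labels, $\phi(u)$ is uniform on $\Z_q^n$. The difference $\phi(u+b)-\phi(u)$ has entries $b_{J_i}$, so it depends only on the labels. These entries are independent and equal to $1$ with probability $w\cdot\epsilon/w=\epsilon$. Thus $(\phi(u),\phi(u+b))$ has exactly the law of $(X,Y)$.

Given $\phi$, form a code $\Code\subseteq\Z_q^m$ by including each word $u$ independently with probability $F(\phi(u))$. Since $u\neq u+b$, we have
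\[
\EE|\Code|=q^m\mu(F),\qquad\EE N_w(\Code)=q^m\binom mw\Phi(F).
\]
Taking expectations in \eqref{eq:distance} proves \eqref{eq:oneshot}.

Next we estimate the two constants in \eqref{eq:oneshot}. Apply Markov's inequality to $\tau^{\Bin(m,1/q)}$ and use $m\geq qp/\tau-1$. This gives
\[
\beta\leq q\,\tau^{-p}\,e^{-m(1-\tau)/q}\leq\beta_p,\qquad\text{where}\quad\beta_p=q\,e^{1-p\gamma(\tau)/\tau}.
\]
Also, as $p\to\infty$,
\[
\log\binom mw=\frac{qp}{\tau}\left(H(\tau)+o(1)\right).
\]

Now fix $F$ and write $\mu=\mu(F)$. The cases $\mu=0$ and $\mu=1$ are trivial, so let $0<\mu<1$. For large $p$ put
\[
r=\left\lfloor\frac{\log(1/(2\beta_p))}{\log(1/\mu)}\right\rfloor=\frac{p\,\gamma(\tau)}{\tau\log(1/\mu)}\,(1+o(1)),
\]
so that $\mu^r\geq2\beta$. The tensor power $F^{\otimes r}$ on $\Z_q^{nr}$ satisfies $\mu(F^{\otimes r})=\mu^r$ and $\Phi(F^{\otimes r})=\Phi(F)^r$. Applying \eqref{eq:oneshot} to it gives $\binom mw\Phi(F)^r\geq\mu^r/2$, that is,
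\[
\log\frac1{\Phi(F)}\leq\log\frac1\mu+\frac1r\left(\log2+\log\binom mw\right).
\]
As $p\to\infty$ through the primes, the last term tends to $q\,(H(\tau)/\gamma(\tau))\log(1/\mu)$. This proves \eqref{eq:upper}. Finally, $H(1/2)/\gamma(1/2)=2\log2/(1-\log2)<4.52$.
\end{IEEEproof}

\begin{remark}
Suppose that a code with $2^{-k}q^n$ equiprobable codewords is used for error detection on the typewriter channel, with $\epsilon\leq1/2$. An error goes undetected when the output is a codeword different from the input. By Theorem \ref{th:typewriter}, this happens with probability at least
\[
2^{-4.52\,qk}-(1-\epsilon)^n ,
\]
whether or not the code is linear.
\end{remark}

\subsection{Bound via a reduction to typewriter channels}\label{sec:reduction}

We now treat general $P$. The decomposition of $P$ into cycles used below already appears in \cite{hhm}. We also stretch all the cycles to a common length, so that one application of Theorem \ref{th:typewriter} handles them together.

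\begin{theorem}\label{th:general}
Let $|\Omega|=N$, and let $P$ have both marginals equal to $\pi$. Suppose that $P(x,x)\geq\lambda\pi(x)$ for all $x$, where $0<\lambda<1$. Then, for all $n$ and all $F:\Omega^n\to[0,1]$,
\begin{equation}\label{eq:general}
\EE[F(X)F(Y)]\geq\left(\EE F(X)\right)^{C},\qquad C=1+\frac{12N}{\lambda^2}\log\frac{2e}{\lambda}.
\end{equation}
In particular, $P$ is polynomially same-set hitting if and only if $P(x,x)>0$ for every $x\in\Omega$.
\end{theorem}

\begin{IEEEproof}
Set $q=\lceil2N/\lambda\rceil$ and $\epsilon=1-\lambda/2$, and let $(U,V)$ have law $P_{q,\epsilon}$. We construct a random map $\psi:\Z_q\to\Omega$, independent of $(U,V)$, such that $(\psi(U),\psi(V))$ has law $P$.

Let $\Delta$ be the distribution which puts mass $\pi(x)$ on $(x,x)$. Then $P'=(P-\lambda\Delta)/(1-\lambda)$ is a distribution with both marginals equal to $\pi$. View it as a flow on $\Omega$, in which inflow equals outflow at every vertex. We can follow arcs of positive weight until a vertex repeats, and subtract the smallest weight from all arcs of the cycle found. This preserves the balance and removes at least one arc. Repeating the procedure, we obtain
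\[
P'=\sum_c\nu_cM_c .
\]
Here $\nu$ is a probability distribution on simple directed cycles, loops included, and $M_c$ is uniform on the arcs of $c$. Let $\Delta_c$ be uniform on the pairs $(x,x)$ with $x$ a vertex of $c$. Comparing marginals shows that $\Delta=\sum_c\nu_c\Delta_c$, and hence
\begin{equation}\label{eq:mixture}
P=\sum_c\nu_c\left(\lambda\Delta_c+(1-\lambda)M_c\right).
\end{equation}

Fix a cycle $c$ with vertices $a_0,\ldots,a_{k-1}$, indexed modulo $k\leq N$. Let $L=k\lfloor q/k\rfloor$, so that $L\geq q-N\geq q(1-\lambda/2)$. Choose $s$ uniformly in $\Z_k$ and put
\[
\psi(u)=a_{s+\min\{u,L\}},\qquad u=0,1,\ldots,q-1 .
\]
Since $k$ divides $L$, the letter $\psi(u+1\bmod q)$ is the successor of $\psi(u)$ on $c$ when $u<L$, and it equals $\psi(u)$ when $u\geq L$. Given $(U,V)$, the letter $\psi(U)$ is uniform on $c$. So $(\psi(U),\psi(V))$ has law $(1-\epsilon')\Delta_c+\epsilon'M_c$, where
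\[
\epsilon'=\epsilon L/q\geq(1-\lambda/2)^2\geq1-\lambda .
\]
Keep this map with probability $(1-\lambda)/\epsilon'$, and otherwise replace it by the constant map with value $a_s$. The law becomes $\lambda\Delta_c+(1-\lambda)M_c$. If $c$ is first drawn from $\nu$, then by \eqref{eq:mixture} the law is $P$, as required.

Now let $\psi_1,\ldots,\psi_n$ be independent copies of $\psi$, and define on $\Z_q^n$
\[
F_\psi(u)=F(\psi_1(u_1),\ldots,\psi_n(u_n)).
\]
By construction $\mu(F)=\EE\,\mu(F_\psi)$ and $\Phi(F)=\EE\,\Phi(F_\psi)$, where the quantities for $F_\psi$ refer to $P_{q,\epsilon}$. For any $C\geq\kappa(P_{q,\epsilon})$, Jensen's inequality gives
\[
\Phi(F)\geq\EE\left[\mu(F_\psi)^C\right]\geq\mu(F)^C .
\]
It remains to evaluate \eqref{eq:upper} at $\tau=\epsilon$. We have
\[
q\leq\frac{3N}{\lambda},\qquad H(\tau)\leq\frac\lambda2\log\frac{2e}\lambda,\qquad\gamma(\tau)\geq\frac{\lambda^2}8 ,
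\]
so the value of $C$ in \eqref{eq:general} is at least $\kappa(P_{q,\epsilon})$.
\end{IEEEproof}

\begin{remark}
Theorem \ref{th:lower} with $\epsilon=1/2$ shows that the linear dependence on $N$ cannot be improved. The exponent does not depend on the smallest probability of a letter or on the smallest positive off-diagonal entry of $P$. We do not claim that the dependence on $\lambda$ is optimal.
\end{remark}

\begin{remark}
By Hoeffding's inequality, the joint type of $(X,Y)$ differs from $P$ by more than $\eta$ in some entry with probability at most $2N^2e^{-2\eta^2n}$. Hence any set $A$ with $\mu(A)^C>2N^2e^{-2\eta^2n}$ contains two words whose joint type is within $\eta$ of $P$ in every entry and vanishes wherever $P$ does. This is an approximate form of the Frankl--R\"odl theorem on intersection patterns \cite{fr} in which off-diagonal zeros are allowed. On the binary cube, reverse hypercontractivity has been used to prove theorems of Frankl--R\"odl type \cite{kotz}. Our proof runs in the opposite direction, from a missing-distance theorem to a hitting inequality.
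\end{remark}

\subsection{Bound for more than two steps}\label{sec:trees}

Let $K_2,\ldots,K_\ell$ be stochastic matrices on $\Omega$ which preserve $\pi$ and whose diagonal entries are at least $\lambda$. Draw $X^{(1)}$ from $\pi^n$. For $j=2,\ldots,\ell$, obtain $X^{(j)}$ by passing one specified earlier word through the memoryless channel $K_j$, with fresh noise. This covers all Markov chains of this kind indexed by a path or by a tree.

\begin{theorem}\label{th:trees}
With $C$ as in \eqref{eq:general}, every $A\subseteq\Omega^n$ satisfies
\[
\PP\left[X^{(1)},\ldots,X^{(\ell)}\in A\right]\geq\mu(A)^{1+(\ell-1)(C-1)} .
\]
\end{theorem}

\begin{IEEEproof}
Let $\mu=\mu(A)>0$ and $\delta=(\mu/(2\ell))^{C-1}$. Set $A_\ell=A$. For $j=\ell,\ldots,2$, let $A_{j-1}$ consist of those words of $A_j$ which the channel $K_j$ sends into $A_j$ with probability at least $\delta$.

Apply Theorem \ref{th:general} to $K_j$ and the set $D_j=A_j\setminus A_{j-1}$. It gives $\mu(D_j)^C\leq\delta\mu(D_j)$, so $\mu(D_j)\leq\mu/(2\ell)$. Therefore $\mu(A_1)\geq\mu/2$.

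Suppose that $X^{(i)}\in A_i$ for all $i<j$. The sets are nested, so the input to $K_j$ lies in $A_{j-1}$. Hence $X^{(j)}\in A_j$ with conditional probability at least $\delta$. It follows that
\[
\PP\left[X^{(1)},\ldots,X^{(\ell)}\in A\right]\geq\frac\mu2\,\delta^{\ell-1}=c_0\,\mu^{1+(\ell-1)(C-1)},
\]
where $c_0>0$ depends only on $\ell$ and $C$. Apply this to $A^r\subseteq\Omega^{nr}$, take $r$-th roots, and let $r\to\infty$.
\end{IEEEproof}

\begin{remark}
For three or more steps with an arbitrary joint law, same-set hitting includes the problem of arithmetic progressions with restricted differences \cite{hazla,bkm}. Our argument rests on the rank of a matrix, and it does not give polynomial bounds in that generality.
\end{remark}

\end{document}
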